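# WAVE EQUATIONS WITH NONLINEAR POINT INTERACTIONS: ASYMPTOTIC COMPLETENESS IN FINITE ENERGY SPACES

Claude

*Autonomous unpublished manuscript*

We study the wave equation in $\mathbb R^3$ with $n$ point interactions whose boundary conditions derive from an arbitrary $C^2$ potential $V$. We construct the dynamics for all finite energy states. We prove that every solution with bounded field energy splits asymptotically, in the global energy norm, into a free wave and a non-radiating Coulomb field. For confining Morse potentials we prove that the nonlinear wave operators exist and are complete. Quadratic potentials give the complete linear theory, with no restriction on their signature or kernel.

## I. INTRODUCTION.

The simplest instance of our problem is the wave equation with one linear point interaction,
$$\ddot\phi=\Delta\phi_{reg},\qquad \phi=\phi_{reg}+\frac{q}{4\pi|x|},\qquad \phi_{reg}(t,0)=\alpha\,q(t).\tag{1}$$
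Its natural phase space consists of the states with $\nabla\phi_{reg},\dot\phi\in L^2(\mathbb R^3)$ and $q\in\mathbb R$. Bertini, Noja and Posilicano [1] proved that (1) generates a group on this space. They also proved that the Møller operators comparing it with the free group exist and are complete. Their argument rests on the spectral theorem and on trace class scattering theory, so it is tied to linearity.

Here we take distinct points $y_1,\dots,y_n$ and any function $V\in C^2(\mathbb R^n)$. We put $G_j(x):=1/(4\pi|x-y_j|)$ and $q\cdot G:=\sum_jq_jG_j$, and consider
$$\ddot\phi=\Delta\phi_{reg},\qquad \phi=\phi_{reg}+q\cdot G,\qquad \phi_{reg}(t,y_j)=\partial_jV(q(t)).\tag{2}$$
The energy is
$$\mathcal E=\tfrac12\left(\|\nabla\phi_{reg}\|_2^2+\|\dot\phi\|_2^2\right)+V(q),\tag{3}$$
and the stationary solutions are the fields $a\cdot G$ with $\nabla V(a)=0$. Equation (1) is the case $n=1$, $V=\alpha q^2/2$. Local boundary conditions correspond to $V(q)=\sum_jh_j(q_j)-\sum_{j<k}q_jq_k/(4\pi|y_j-y_k|)$.

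For quadratic $V$, the operators in (2) are the point interactions of [2]. Posilicano [3] extended the construction of the finite energy group to abstract singular perturbations with a positive injective parameter, which covers positive definite $V$. The nonlinear equation was introduced by Noja and Posilicano [4]. They solved the Cauchy problem for data in the operator domain by reducing it to a delay equation for the charges $q_j$.

The closest result on long time behaviour that we know is due to Kopylova [5]. For $n=1$, confining $V$ with no interval of critical points, and data in the operator domain, she proved convergence to a stationary state in $L^2_{loc}\oplus L^2_{loc}$. Attraction for several centres has been studied for the Klein–Gordon equation [6]. For a string coupled to one oscillator (the Lamb system), Komech and Merzon [7] proved asymptotic completeness at hyperbolic equilibria and gave counterexamples at degenerate ones. To our knowledge, neither asymptotics in the energy norm nor wave operators have been obtained for the nonlinear equation (2), even when $n=1$.

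For $n\ge2$ there is a further difficulty. The waves emitted by different centres can cancel, and so the radiated energy does not control $\int|\dot q|^2dt$. For example, $\phi=t(G_1-G_2)$ has finite energy, solves (2) with $V=0$, and emits nothing.

In section III we construct the dynamics for all finite energy data (thm. 3.2). In section IV we prove, with no assumption on $V$, that every solution with bounded field energy is global and satisfies
$$(\phi(t),\dot\phi(t))=(q(t)\cdot G,\ v(t)\cdot G)+\text{free wave}+o(1),\qquad \sum_jv_j(t)=0,\tag{4}$$
in the energy norm (thm. 4.1). If the charges are bounded, the term $v$ disappears and $q(t)$ approaches the critical set of $V$.

Section V is devoted to the converse problem. Every free wave occurs at every isolated equilibrium of nonzero Brouwer degree, degenerate or not (thm. 5.2). For $n=1$ this condition is also necessary. For confining Morse potentials we obtain the nonlinear form of the completeness theorem of [1] (thm. 5.4). The Møller operators at the local minima are homeomorphisms onto disjoint open sets, and the union of these sets is dense in the phase space. Finally we treat all quadratic $V$, thereby recovering the scattering result of [1] (thm. 5.5). We do not discuss the symplectic structure, nor nonlinear solutions with unbounded field energy.

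Several ideas are borrowed. The delay equation comes from [4] and the translation representation from Lax and Phillips [8]. Deducing relaxation from the finiteness of the radiated energy goes back to Komech, Spohn and Kunze [9]. The extraction of a radiation field from a bounded solution is modelled on [10], and the truncation of its tail on [7]. The degree argument follows Mawhin's continuation scheme [11].

## II. PRELIMINARIES.

All spaces are real, and are complexified when Fourier transforms are used. Let $\bar H^1$ be the completion of $C_0^\infty(\mathbb R^3)$ in the norm $\|\nabla\cdot\|_2$, and put
$$X_0:=\bar H^1\oplus L^2(\mathbb R^3),\qquad X:=X_0\oplus\mathbb R^n .$$
A finite energy state is a pair $\Phi=(\psi,q)\in X$ with $\psi=(\phi_{reg},\dot\phi)$. Thus $\mathcal E(\Phi)=\frac12\|\psi\|^2+V(q)$. The free wave group on $X_0$ is denoted by $\bar U^t$.

We write $r_j:=|x-y_j|$ and $d_{jk}:=|y_j-y_k|$, and we fix $R>\max_j|y_j|$. The space of *neutral* vectors is
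$$\mathcal N:=\Big\{v\in\mathbb R^n:\sum_jv_j=0\Big\}.$$
If $v\in\mathcal N$, then $v\cdot G\in L^2(\mathbb R^3)$.

Let $\mathcal K:=L^2(\mathbb R\times S^2,ds\,d\omega)$, where $d\omega$ is the uniform probability measure. We use the translation representation [8, chap. IV, §2] in the following normalization. There is a unitary map $\mathcal R:X_0\to\mathcal K$ such that the free wave with data $\mathcal R^{-1}F$ is
$$\varphi(t,x)=\frac1{\sqrt{2\pi}}\int_{S^2}F(t+x\cdot\omega,\omega)\,d\omega.\tag{5}$$
In this representation $\bar U^t$ becomes the shift $F(s,\omega)\mapsto F(s+t,\omega)$. In particular $\bar U^t\to0$ weakly as $|t|\to\infty$.

For $p\in L^2(\mathbb R;\mathbb R^n)$ define
$$(Bp)(s,\omega):=\frac1{\sqrt{2\pi}}\sum_jp_j(s-y_j\cdot\omega),\qquad (Kp)_j(t):=\frac1{4\pi}\Big(p_j(t)+\sum_{k\ne j}\frac1{d_{jk}}\int_{t-d_{jk}}^tp_k\Big).$$
These operators are bounded, and $(B^*F)_j(t)=\varphi(t,y_j)$ with $\varphi$ as in (5). The average of $f(t+x\cdot\omega)$ over $S^2$ equals $\frac1{2|x|}\int_{t-|x|}^{t+|x|}f$. Hence
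$$B^*B=K+K^* .\tag{6}$$

All four operators commute with translations and have finite range. At time $t$, the operators $B$ and $B^*$ use only values in $(t-R,t+R)$, while $K$ uses only $(t-2R,t]$ and $K^*$ only $[t,t+2R)$. They therefore act on locally square integrable functions and on periodic ones, and (6) remains true there. For functions on $\mathbb R\times S^2$, "locally" always refers to $s$.

Note that $Bv=0$ and $Kv=0$ for a constant $v\in\mathcal N$, and that
$$(K\dot q)_j(t)=\frac{\dot q_j(t)}{4\pi}+\sum_{k\ne j}\frac{q_k(t)-q_k(t-d_{jk})}{4\pi d_{jk}} .\tag{7}$$
If $p\in L^2_{loc}$ and $Bp\in\mathcal K$, then (5) with $F=Bp$ gives $\varphi(t,x)=\sum_jG_j(x)\int_{t-r_j}^{t+r_j}p_j$. Consequently
$$\mathcal R^{-1}Bp=\Big(\sum_jG_j\int_{-r_j}^{r_j}p_j\,,\ \sum_jG_j\,\big(p_j(r_j)-p_j(-r_j)\big)\Big).\tag{8}$$

For $\zeta\in\mathbb C$ and $c\in\mathbb C^n$ one has $K(e^{\zeta t}c)=e^{\zeta t}\hat K(\zeta)c$, where
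$$\hat K(\zeta)_{jj}=\frac1{4\pi},\qquad \hat K(\zeta)_{jk}=\frac{1-e^{-\zeta d_{jk}}}{4\pi\zeta d_{jk}}\quad(j\neq k).$$
The positivity on the imaginary axis in the next lemma is known (see [12]); we include the short proof.

**Lemma 2.1.** *(a) The matrix $\hat K(\zeta)+\hat K(\zeta)^*$ is positive definite for $\zeta\in i\mathbb R\setminus\{0\}$, and nonnegative for $\operatorname{Re}\zeta\ge0$.*

*(b) There is $\rho>0$ such that $\|p\|^2\le4\pi\|Bp\|^2$ whenever $p$ is supported in an interval of length $\rho$.*

*Proof.* (a) For real $\xi$,
$$2\operatorname{Re}\langle c,\hat K(i\xi)c\rangle=\frac1{2\pi}\int_{S^2}\Big|\sum_jc_je^{-i\xi y_j\cdot\omega}\Big|^2d\omega .$$
Suppose that this vanishes and $\xi\neq0$. Choose orthonormal vectors $e,e'$ such that the numbers $y_j\cdot e$ are distinct, and put $\omega=e'\cos\theta+e\sin\theta$. The sum is then an entire function of $\theta$ which vanishes identically. At $\theta=i\tau$ its terms have moduli $|c_j|\exp(\xi\,y_j\cdot e\,\sinh\tau)$. The rates are distinct, so letting $\tau\to\infty$ gives $c=0$.

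The function $\operatorname{Re}\langle c,\hat K(\zeta)c\rangle$ is bounded and harmonic in the right half-plane. Its nonnegativity there follows from the maximum principle.

(b) This is immediate from (6) if $n=1$. Otherwise let $d:=\min_{j\ne k}d_{jk}$. By (6) and the bound $\|p_j\|_1\le\rho^{1/2}\|p_j\|_2$,
$$\|Bp\|^2=2\langle Kp,p\rangle\ge\frac1{2\pi}\Big(1-\frac{n\rho}d\Big)\|p\|^2 .$$
Take $\rho=d/(2n)$. ∎

The following compactness statement replaces the missing estimate of $\int|\dot q|^2dt$.

**Lemma 2.2.** *Suppose that $\sup_{m,t}\|p_m\|_{L^2(t,t+1)}<\infty$ and that $Bp_m\to0$ in $L^2_{loc}$. Then a subsequence of $(p_m)$ converges in $L^2_{loc}$ to a constant neutral vector.*

*Proof.* Pass to a subsequence converging weakly in $L^2_{loc}$ to some $p$. Then $Bp=0$, and $p$ obeys the same bound on unit intervals. By (6),
$$p_{m,j}(t)=2\pi(B^*Bp_m)_j(t)-\sum_{k\ne j}\frac1{2d_{jk}}\int_{t-d_{jk}}^{t+d_{jk}}p_{m,k}.$$
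The first term tends to zero in $L^2_{loc}$. The integrals converge pointwise and boundedly. Hence $p_m\to p$ strongly in $L^2_{loc}$.

Now $p$ is a tempered distribution annihilated by $B^*B$. This operator is convolution with a compactly supported measure. By lemma 2.1(a), the Fourier transform of that measure is invertible away from $0$. So $\hat p$ is supported at $0$, and $p$ is a polynomial. The bound on unit intervals makes it constant, and $Bp=0$ then says that it is neutral. ∎

## III. THE FLOW $\bar U_V^t$.

A function in $\bar H^1$ has no value at a point, so we impose the boundary condition after integration in time. A *solution* of (2) on an interval $I$ is a map $\Phi\in C(I;X)$ with the following property. For all $t<t'$ in $I$, setting $w:=\int_t^{t'}\phi_{reg}\,d\tau$, one has
$$\phi(t')-\phi(t)=\int_t^{t'}\dot\phi\,d\tau,\qquad \dot\phi(t')-\dot\phi(t)=\Delta w,\qquad w(y_j)=\int_t^{t'}\partial_jV(q)\,d\tau.\tag{9}$$
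The second relation gives $\Delta w\in L^2$. Hence $w$ is continuous and the third relation makes sense.

The strong solutions of [4], [5] satisfy (9). For equation (1), the relations (9) define the mild solutions associated with the generator $\bar W_\alpha$ of [1]. Solutions on adjacent intervals which agree at the common endpoint can be glued. The definition is invariant under time translations and under the time reversal $(\phi,\dot\phi)(t)\mapsto(\phi,-\dot\phi)(-t)$. We shall therefore prove statements for one time direction only.

Given $\Phi=(\psi,q):I\to X$, we always write
$$F_t:=\mathcal R\,\bar U^{-t}\psi(t).$$

**Lemma 3.1.** *Let $I$ be an interval which contains its left endpoint $t_0$. Then $\Phi$ is a solution on $I$ if and only if $q$ is of class $H^1$ on compact subintervals and*
$$K(1_{[t_0,\infty)}\dot q)+\nabla V(q)=B^*F_{t_0}\quad\text{a.e. on }I,\tag{10}$$
$$F_t=F_{t_0}-B(1_{[t_0,t]}\dot q),\qquad t\in I.\tag{11}$$

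*Proof.* Take $t_0=0$ and put $q(t):=q(0)$ for $t<0$. Let $\varphi$ be the free wave with data $\psi(0)$.

Suppose that $\Phi$ is a solution. The first two relations in (9) say that $\ddot\phi-\Delta\phi=\sum_jq_j\delta_{y_j}$. By uniqueness for the distributional Cauchy problem and the formula for retarded potentials,
$$\phi(t)=\varphi(t)+\sum_jq_j(t-r_j)\,G_j.\tag{12}$$
Subtract $q(t)\cdot G$, integrate in time, and let $x\to y_j$. Since $q$ is continuous, we get
$$w(y_j)=\int_t^{t'}(B^*F_0)_j\,d\tau-\frac{q_j(t')-q_j(t)}{4\pi}-\sum_{k\ne j}\int_t^{t'}\frac{q_k(\tau)-q_k(\tau-d_{jk})}{4\pi d_{jk}}\,d\tau .$$
By (7), the third relation in (9) is thus equivalent to $q\in H^1_{loc}$ together with (10).

For $q\in H^1_{loc}$, apply (8) to $p=-(1_{[0,t]}\dot q)(t+\cdot)$. This gives
$$\bar U^t\mathcal R^{-1}\big(-B(1_{[0,t]}\dot q)\big)=\Big(\sum_j\big(q_j(t-r_j)-q_j(t)\big)G_j,\ \sum_j\dot q_j(t-r_j)G_j\Big).$$
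Therefore (12), with its time derivative, is equivalent to (11).

Conversely, (11) shows that $\Phi$ is continuous in $X$ and gives (12). The first two relations in (9) follow from (12), and the third follows from (10). ∎

**Theorem 3.2.** *Every $\Phi_0\in X$ is the value at $t=0$ of a unique maximal solution, defined on an interval $(T_-,T_+)$. The energy is conserved. On compact intervals of existence the solution is a locally Lipschitz function of $\Phi_0$. If*
$$\sup_{0\le t<T_+}\|\psi(t)\|<\infty,\qquad\text{or equivalently}\qquad\inf_{0\le t<T_+}V(q(t))>-\infty,\tag{13}$$
*then $T_+=\infty$ and $\sup_{t\ge0}\|\dot q\|_{L^2(t,t+1)}<\infty$.*

*If $V$ is bounded from below or quadratic, the solutions define a group $\bar U_V^t$ of homeomorphisms of $X$.*

*Proof.* By (7), the time integral of (10) is a Volterra equation for $q$ with a locally Lipschitz right-hand side. The data enter only through $q(0)$ and $B^*F_0\in L^2$. The contraction principle and Gronwall's lemma give a unique maximal solution. It can be continued as long as it stays bounded, and it is global if $\nabla V$ is linear. On compact intervals, $q\in H^1$ depends on $(F_0,q(0))$ in a locally Lipschitz way. Formula (11) transfers these statements to $\Phi$.

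Put $p=1_{[0,t]}\dot q$. By (11), (6) and (10),
$$\tfrac12\|F_t\|^2-\tfrac12\|F_0\|^2=\langle Kp-B^*F_0,p\rangle=-\int_0^t\nabla V(q)\cdot\dot q\,d\tau .$$
This is conservation of energy, and it proves the equivalence in (13).

If $0\le t<t'<T_+$ and $t'-t\le\rho$, then (11) and lemma 2.1(b) give
$$\|\dot q\|_{L^2(t,t')}\le\sqrt{4\pi}\,\|F_t-F_{t'}\| .$$
Under (13) the right-hand side is uniformly bounded. So $q$ is bounded on bounded intervals, $T_+=\infty$, and the stated estimate holds. The group property follows from uniqueness. ∎

## IV. THE ASYMPTOTIC DECOMPOSITION.

We now prove (4). Its right-hand side has bounded field energy when $v$ is bounded, so the hypothesis (13) below is also necessary.

**Theorem 4.1.** *Let $V\in C^2(\mathbb R^n)$, and let $\Phi$ be a solution satisfying (13). There are a unique $\psi_+\in X_0$ and a bounded function $v:[0,\infty)\to\mathcal N$ such that, as $t\to+\infty$,*
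$$\big\|\psi(t)-\bar U^t\psi_+-(0,v(t)\cdot G)\big\|\to0,\tag{14}$$
$$\int_{-L}^L\Big(|\dot q(t+s)-v(t)|^2+|\nabla V(q(t+s))|^2\Big)ds\to0\quad\text{for every }L>0,\tag{15}$$
$$\tfrac12\|v(t)\cdot G\|_2^2+V(q(t))\to\mathcal E-\tfrac12\|\psi_+\|^2.\tag{16}$$
*The analogous statement holds as $t\to-\infty$.*

*Proof.* Put $p:=1_{[0,\infty)}\dot q$ and $F_+:=F_0-Bp$. At this stage $F_+$ is only known to be locally square integrable. By (11),
$$F_t-F_+=B(1_{[t,\infty)}p),\tag{17}$$
and the right-hand side vanishes for $s<t-R$. Since $\|F_t\|$ is bounded, it follows that $F_+\in\mathcal K$, and so $Bp\in\mathcal K$. Define $\psi_+:=\mathcal R^{-1}F_+$.

Let $p_t:=p(t+\cdot)$. Since $Bp\in\mathcal K$, the functions $Bp_t$ tend to zero in $L^2(\{s>-L\})$ for every $L$. Let $v(t)$ be the orthogonal projection of $\int_0^1p_t$ onto $\mathcal N$. By thm. 3.2, $v$ is bounded and lemma 2.2 applies. Thus every sequence $t_m\to\infty$ has a subsequence along which $p_{t_m}$ converges in $L^2_{loc}$ to a neutral constant. Along that subsequence $v(t_m)$ converges to the same constant. Hence
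$$p_t-v(t)\to0\quad\text{in }L^2_{loc}.$$
Since $K$ annihilates neutral constants, (10) gives
$$\nabla V(q(t+\cdot))=(B^*F_0)(t+\cdot)-K\big(p_t-v(t)\big)\to0\quad\text{in }L^2_{loc}.$$
This proves (15).

Write $1_+:=1_{[0,\infty)}$. For a constant $v\in\mathcal N$, the function $B(1_+v)$ vanishes for $|s|>R$. By (8),
$$\mathcal R^{-1}B(1_+v)=\Big(\sum_j\frac{v_j}{4\pi},\ v\cdot G\Big)=(0,v\cdot G).$$
Together with (17), this shows that $\mathcal R$ maps the vector in (14) to
$$B\big(1_+(p_t-v(t))\big).$$
This function vanishes for $s<-R$. For $s>R$ it equals $Bp_t$, which tends to zero there. For $|s|\le R$ its norm is at most $C\|p_t-v(t)\|_{L^2(0,2R)}$, which also tends to zero. This proves (14).

The vectors $(0,v(t)\cdot G)$ lie in a compact subset of $X_0$, and $\bar U^{\pm t}\to0$ weakly. Therefore $\psi_+$ is the weak limit of $\bar U^{-t}\psi(t)$, and so it is unique. For the same reason the cross term in $\|\bar U^t\psi_++(0,v(t)\cdot G)\|^2$ tends to zero. Conservation of energy then gives (16). ∎

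We say that $V$ satisfies the *Palais–Smale condition* if every sequence along which $V$ is bounded and $\nabla V\to0$ is bounded. This holds if $V(q)\to+\infty$ as $|q|\to\infty$. It also holds for the local interactions $h_j(q_j)=\gamma_j|q_j|^\sigma$ with $\sigma>2$ and nonzero $\gamma_j$ of either sign.

**Corollary 4.2.** *Let $\Phi$ be a solution such that $q$ is bounded on $[0,T_+)$. Then $T_+=\infty$, $\|\psi(t)-\bar U^t\psi_+\|\to0$, and the limit set of $q$ is a connected set of critical points of $V$. If the critical set is totally disconnected, there is a critical point $a$ such that*
$$\big\|\Phi(t)-(\bar U^t\psi_+,a)\big\|_X\to0,\qquad \mathcal E=V(a)+\tfrac12\|\psi_+\|^2 .$$
*Under the Palais–Smale condition, every solution satisfying (13) has bounded $q$ on $[0,\infty)$.*

*Proof.* Boundedness of $q$ implies (13). By (15), $q(t+s)-q(t)-sv(t)\to0$ locally uniformly in $s$. Hence $\limsup|v(t)|\le2\sup|q|/s$ for every $s>0$, and so $v(t)\to0$. It follows that $q(t+s)-q(t)\to0$ locally uniformly, and (15) gives $\nabla V(q(t))\to0$. The limit set of a bounded continuous curve is connected. The first two statements now follow from (14) and (16).

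For the last statement, note that $V(q(t))$ is bounded by (13) and conservation of energy. By (15) there are times $t_m\in[m,m+1]$ with $\nabla V(q(t_m))\to0$. The sequence $q(t_m)$ is therefore bounded, and so is $q$, by the estimate in thm. 3.2. ∎

For confining $V$ this extends the theorem of [5] to any number of centres, to all finite energy data, and to the global energy norm.

The moving terms in (4) cannot be dropped in general. The solution $t(G_1-G_2)$ shows this for $v$. As for $q$, take $n=1$ and $V=0$. Then (10) reads $\dot q=4\pi B^*F_0$. Since $B^*B=1/2\pi$, the right-hand side is an arbitrary $L^2$ function, and so $q$ may be unbounded. In particular, the product decomposition of the group stated for $\alpha=0$ in [1, §§III–IV] is valid only modulo the stationary state.

## V. SCATTERING THEORY.

We now prescribe the asymptotic data. It is convenient to do so at $t=-\infty$, where the retarded equation (10) applies.

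**Lemma 5.1.** *Let $F\in\mathcal K$, and let $q$ be bounded on $(-\infty,t_1]$ and of class $H^1$ on compact subintervals. Then $q$ is the charge of a solution with $\lim_{t\to-\infty}F_t=F$ if and only if $B(1_{(-\infty,t_1]}\dot q)\in\mathcal K$ and*
$$K\dot q+\nabla V(q)=B^*F\tag{18}$$
*on $(-\infty,t_1)$. In this case*
$$F_t=F-B(1_{(-\infty,t]}\dot q).\tag{19}$$

*Proof.* Necessity and (19) follow by letting $t_0\to-\infty$ in (10) and (11).

Conversely, define $F_t\in\mathcal K$ by (19). Then (11) is clear. Since $K^*(1_{(-\infty,t_0]}\dot q)$ vanishes on $(t_0,\infty)$, identity (6) gives
$$B^*F_{t_0}=B^*F-K(1_{(-\infty,t_0]}\dot q)\quad\text{on }(t_0,\infty).$$
Thus (18) implies (10) for every $t_0$, and we have a solution. By corollary 4.2, with time reversed, $F_t$ converges in $\mathcal K$ as $t\to-\infty$. Since $F_t=F$ for $s>t+R$, the limit is $F$. ∎

At a degenerate equilibrium (18) cannot be solved by linearization. We approximate it instead by periodic problems. We use the existence, homotopy and finite dimensional reduction properties of the Leray–Schauder degree (see [11]).

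**Theorem 5.2.** *Let $\mathcal O\subset\mathbb R^n$ be bounded and open. Suppose that $\nabla V\ne0$ on $\partial\mathcal O$ and that $\deg(\nabla V,\mathcal O,0)\ne0$. Then for every $\psi_-\in X_0$ there is a solution on some half-line $(-\infty,t_1]$ such that*
$$q(t)\in\overline{\mathcal O},\qquad \lim_{t\to-\infty}\|\psi(t)-\bar U^t\psi_-\|=0 .$$
*In particular, if $a$ is an isolated critical point of nonzero degree, then every pair $(\psi_-,a)$ is the asymptotic datum of a solution. The same holds as $t\to+\infty$.*

*Proof.* *Step 1: an a priori bound.* Let $L\ge1$. Suppose that $F$ and $q$ are $2L$-periodic in time and satisfy (18). Denote by $\|\cdot\|_{per}$ the $L^2$ norm over one period. Multiplying (18) by $\dot q$, integrating over a period and using (6), we get $\frac12\|B\dot q\|_{per}^2=\langle F,B\dot q\rangle_{per}$. Hence
$$\|B\dot q\|_{per}\le2\|F\|_{per}.\tag{20}$$

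We claim that there is $\varepsilon>0$, independent of $L$, with the following property: if $\|F\|_{per}\le\varepsilon$ and $q$ takes values in $\overline{\mathcal O}$, then $q$ does not meet $\partial\mathcal O$.

Otherwise there is a sequence of such pairs $(F_m,q_m)$ with $\|F_m\|_{per}\to0$. After a translation we may assume that $q_m(0)\in\partial\mathcal O$. By (18) and (7), the functions $\dot q_m$ are uniformly bounded in $L^2$ on unit intervals. By (20), $B\dot q_m\to0$ in $L^2_{loc}$. By lemma 2.2, a subsequence of $\dot q_m$ converges in $L^2_{loc}$ to a constant. This constant is zero because the $q_m$ are uniformly bounded. So a further subsequence of $q_m$ converges locally uniformly to a point $b\in\partial\mathcal O$. Passing to the limit in (18) gives $\nabla V(b)=0$, a contradiction.

*Step 2: periodic solutions.* Fix $L\ge1$ and a $2L$-periodic $F$ with $\|F\|_{per}\le\varepsilon$. Let $P$ denote the mean over a period. The operator $K\partial_t$ acts on the frequency $\xi$ by the matrix $i\xi\hat K(i\xi)$. This matrix is invertible for $\xi\neq0$ by lemma 2.1(a), and $\hat K(i\xi)\to1/4\pi$ as $|\xi|\to\infty$. Thus on functions of mean zero $K\partial_t$ has a bounded inverse $\Lambda:L^2_{per}\to H^1_{per}$.

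For $\sigma,\tau\in[0,1]$ put
$$N_\sigma(q):=\nabla V(q)-\sigma B^*F,\qquad \mathcal T_{\sigma,\tau}(q):=Pq-PN_\sigma(q)-\tau\Lambda(1-P)N_\sigma(q).$$
This is a compact homotopy on bounded subsets of the space of continuous $2L$-periodic functions. Its fixed points are characterized by
$$PN_\sigma(q)=0,\qquad K\dot q+\tau N_\sigma(q)=0 .$$
Let $\mathcal O_L$ be the bounded open set of periodic functions with values in $\mathcal O$.

For $\tau=1$ there is no fixed point on $\partial\mathcal O_L$, by step 1. For $\sigma=0$, multiplication by $\dot q$ gives $B\dot q=0$. By lemma 2.1(a) a fixed point is then constant. It is a critical point of $V$ because $PN_0(q)=0$, and so again it does not lie on $\partial\mathcal O_L$.

Finally, $\mathcal T_{0,0}$ takes values in the constants, and on the constants $1-\mathcal T_{0,0}=\nabla V$. Therefore
$$\deg(1-\mathcal T_{1,1},\mathcal O_L,0)=\deg(1-\mathcal T_{0,0},\mathcal O_L,0)=\deg(\nabla V,\mathcal O,0)\ne0 ,$$
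and (18) has a $2L$-periodic solution with values in $\mathcal O$.

*Step 3: passage to the limit.* Choose $t_1$ so negative that $F:=1_{\{s<t_1+R\}}\mathcal R\psi_-$ has norm at most $\varepsilon$. Apply step 2 to the periodic extension of the restriction of $F$ to $-L\le s<L$. By (7), the resulting solutions are bounded in $H^1_{loc}$ uniformly in $L$. Along a sequence $L\to\infty$ they converge, locally uniformly and weakly in $H^1_{loc}$, to a solution $q:\mathbb R\to\overline{\mathcal O}$ of (18). By (20) and lower semicontinuity, $B\dot q\in\mathcal K$.

The function $B(1_{(-\infty,t_1]}\dot q)$ agrees with $B\dot q$ for $s<t_1-R$ and vanishes for $s>t_1+R$. So it also belongs to $\mathcal K$. Moreover $B^*F=B^*\mathcal R\psi_-$ on $(-\infty,t_1)$. Lemma 5.1, applied with $\mathcal R\psi_-$, now gives the required solution.

For the last statement, take for $\mathcal O$ a small ball centred at $a$ and use corollary 4.2. ∎

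For $n=1$ the degree condition at an isolated critical point $a$ is also necessary, as one sees by adapting the counterexamples of [7]. If the degree is zero, $V'$ does not change sign at $a$; say $V'\ge0$ near $a$. Choose $F$ with $B^*F=-(1+|t|)^{-1}$. A solution of (18) tending to $a$ at $-\infty$ would satisfy $\dot q\le-4\pi(1+|t|)^{-1}$ on a half-line. This contradicts its boundedness.

We next examine nondegenerate equilibria. Given a symmetric matrix $A$, the symbol of $K\partial_t+A$ is the entire function
$$\Gamma(\zeta):=A+\zeta\hat K(\zeta),\qquad \Gamma(\zeta)=\frac{\zeta}{4\pi}+O(1)\quad\text{on }\operatorname{Re}\zeta\ge-1.\tag{21}$$

**Lemma 5.3.** *Let $\nabla V(a)=0$ and $A:=V''(a)>0$. There are $r,\eta,C>0$ with the following property. If $t_1\le+\infty$ and $\|f\|_{L^2(-\infty,t_1)}\le\eta$, then the equation*
$$K\dot q+\nabla V(q)=f\quad\text{on }(-\infty,t_1)$$
*has exactly one solution $q[f]\in H^1_{loc}$ with $|q-a|\le r$. Moreover $q[0]=a$, and*
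$$\|q[f]-q[f']\|_{H^1(-\infty,t_1)}\le C\|f-f'\|_{L^2(-\infty,t_1)} .$$

*Proof.* Suppose that $\Gamma(\zeta)c=0$, with $\zeta\ne0$ and $\operatorname{Re}\zeta\ge0$. Then
$$\operatorname{Re}(1/\zeta)\,\langle c,Ac\rangle+\operatorname{Re}\langle c,\hat K(\zeta)c\rangle=0,$$
and lemma 2.1(a) gives $c=0$. Also $\Gamma(0)=A$ is invertible. By (21) there is thus $\delta>0$ such that $\|\Gamma(\zeta)^{-1}\|\le C/(1+|\zeta|)$ for $\operatorname{Re}\zeta\ge-\delta$.

By the Paley–Wiener theorem, $\Gamma^{-1}$ is the Laplace transform of a matrix function $g$ supported in $[0,\infty)$ with $e^{\delta t}g\in L^2$. In particular $g\in L^1\cap L^2$. The operator $K\partial_t+A$ is convolution with a distribution supported in $[0,2R]$, and $g$ is its convolution inverse. So for bounded $z=q-a$ the equation is equivalent to
$$z=g*\big(f-N(z)\big),\qquad N(z):=\nabla V(a+z)-Az .$$

Choose $r$ so that $N$ has Lipschitz constant at most $1/(2\|g\|_1)$ on $\{|z|\le r\}$, and put $\eta:=r/(2\|g\|_2)$. The right-hand side then defines a contraction of the closed ball of radius $r$ in $L^\infty(-\infty,t_1)$. It also contracts $L^2$ distances by a factor $\frac12$, and the iterates starting from $0$ lie in $L^2$. Hence the fixed point lies in $L^2$, and
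$$\|q[f]-q[f']\|_2\le2\|g\|_1\|f-f'\|_2 .$$
The estimate for the derivatives follows from the equation and (7). ∎

For a critical point $a$, define
$$X_a^\pm:=\{\Phi_0\in X:\ q(t)\to a\ \text{ as }t\to\pm\infty\}.$$

**Theorem 5.4.** *Suppose that $V(q)\to+\infty$ as $|q|\to\infty$, and that all critical points of $V$ are nondegenerate. For each choice of sign the following hold.*

*(a) $X$ is the disjoint union of the sets $X_a^\pm$. For $\Phi_0\in X_a^\pm$ there is a unique $\psi_\pm\in X_0$ such that*
$$\lim_{t\to\pm\infty}\big\|\bar U_V^t\Phi_0-(\bar U^t\psi_\pm,a)\big\|_X=0,\qquad\text{and}\qquad\mathcal E(\Phi_0)=V(a)+\tfrac12\|\psi_\pm\|^2 .$$

*(b) For every critical point $a$, the map $\Phi_0\mapsto\psi_\pm$ sends $X_a^\pm$ onto $X_0$.*

*(c) If $a$ is a local minimum, then $X_a^\pm$ is open, and the Møller operator*
$$\Omega_a^\pm\psi:=\lim_{t\to\pm\infty}\bar U_V^{-t}(\bar U^t\psi,a)$$
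*exists on all of $X_0$. It is a homeomorphism onto $X_a^\pm$, with inverse the map in (b). Both maps are locally Lipschitz, and $\bar U_V^t\,\Omega_a^\pm=\Omega_a^\pm\,\bar U^t$.*

*(d) The union of the ranges of the operators $\Omega_a^\pm$, over all local minima $a$, is open and dense in $X$.*

*Proof.* By conservation of energy all charges are bounded, and the critical set is discrete. So (a) follows from corollary 4.2. A nondegenerate critical point has degree $\pm1$ and the flow is global, so (b) follows from thm. 5.2.

(c) We first treat $t\to-\infty$. Given $F=\mathcal R\psi_-$, choose $t_1$ with $\|B^*F\|_{L^2(-\infty,t_1)}<\eta$. By lemmas 5.3 and 5.1, $q[B^*F]$ is the charge of a solution $\Phi$ with asymptotic data $(\psi_-,a)$. Any other solution with these data satisfies (18), and has $|q-a|\le r$ on a half-line. It therefore coincides with $\Phi$. Thus $\Phi_0\mapsto\psi_-$ is a bijection from $X_a^-$ onto $X_0$. By uniqueness it intertwines the two groups.

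The same $t_1$ works for all data near $F$. By lemma 5.3 and (19), $\Phi(t_1)$ is a locally Lipschitz function of $F$. By thm. 3.2 so is $\Phi(0)$.

For $t_0<t_1$, the charge $q[1_{(t_0,\infty)}B^*F]$ equals $a$ up to time $t_0$, by uniqueness. By lemma 3.1, on $[t_0,t_1]$ it is the charge of the solution with value $(\bar U^{t_0}\psi_-,a)$ at time $t_0$. As $t_0\to-\infty$, its difference from $q[B^*F]$ tends to zero in $H^1(-\infty,t_1)$. By (11) and (19) the corresponding states at time $t_1$ converge to $\Phi(t_1)$. Hence the Møller limit exists and equals $\Phi(0)$.

It remains to prove openness and the Lipschitz property of $\Phi_0\mapsto\psi_\pm$. We do this for $t\to+\infty$. Fix a smooth function $\chi:(-\infty,0]\to[0,1]$ which equals $1$ on $[-2R,0]$ and vanishes on $(-\infty,-2R-1]$. Given a state at time $t_0$, prescribe the auxiliary past
$$\tilde q(t):=a+\chi(t-t_0)\,(q(t_0)-a),\qquad t\le t_0 .$$
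Put $f:=K\dot{\tilde q}+\nabla V(\tilde q)$ for $t<t_0$, and $f:=B^*F_{t_0}$ for $t>t_0$. Then $f\in L^2(\mathbb R)$ is a locally Lipschitz function of the state.

Consider the open set of states at time $t_0$ for which $|q(t_0)-a|<r$ and $\|f\|_2<\eta$. For these states, $q[f]=\tilde q$ on $(-\infty,t_0]$ by uniqueness. Since $\dot{\tilde q}=0$ on $[t_0-2R,t_0]$, the function $q[f]$ solves (10) for $t>t_0$. So it is the charge of the solution starting from that state. By lemma 5.3 this charge tends to $a$, and
$$\mathcal R\psi_+=F_{t_0}-B(1_{[t_0,\infty)}\dot q)$$
is a locally Lipschitz function of the state.

If $\Phi_0\in X_a^+$, then $q(t_0)\to a$ and $F_{t_0}\to\mathcal R\psi_+$ as $t_0\to\infty$. Hence $\|f\|_2\to0$, and $\Phi(t_0)$ belongs to the open set above for large $t_0$. Theorem 3.2 and time reversal complete the proof of (c).

(d) Let $a$ be a critical point which is not a local minimum. Then $A=V''(a)$ has a negative eigenvalue. For real $\lambda$ the matrix $\Gamma(\lambda)$ is real symmetric. It equals $A$ at $\lambda=0$ and is positive for large $\lambda$. So $\Gamma(\lambda)w=0$ for some $\lambda>0$ and some $w\ne0$.

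By (21), $\det\Gamma$ has finitely many zeros in the closed right half-plane. We can therefore choose $\mu\in(0,\lambda)$ with
$$M:=\sup_{\xi\in\mathbb R}\|\Gamma(\mu+i\xi)^{-1}\|<\infty .$$
Choose $r>0$ so that $\|V''(q)-A\|\le1/(2M)$ for $|q-a|\le r$. Let $\mathcal C$ be the closed set of initial states for which $|q(t)-a|\le r$ for all $t\ge0$. We claim that $\mathcal C$ has empty interior.

Put
$$\Xi:=\big(-\mathcal R^{-1}B(1_{(-\infty,0]}\lambda e^{\lambda t}w),\ w\big)\in X .$$
Suppose that $\Phi_0$ and $\Phi_0+\epsilon\,\Xi$ both belong to $\mathcal C$, with $\epsilon\neq0$, and let $q$ and $q'$ be their charges. Define $z:=q'-q$ for $t\ge0$, and $z:=\epsilon e^{\lambda t}w$ for $t\le0$. This function is continuous at $0$. Subtracting the two equations (10) and using (6), we get
$$K\dot z+\nabla V(q')-\nabla V(q)=0\qquad\text{for }t>0 .$$
For $t<0$ we have $K\dot z+Az=0$. So $h:=K\dot z+Az$ satisfies $|h|\le|z|/(2M)$ on the whole line.

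Since $0<\mu<\lambda$ and $z$ is bounded, $e^{-\mu t}z\in L^2(\mathbb R)$. Plancherel's theorem gives
$$\|e^{-\mu t}z\|_2\le M\|e^{-\mu t}h\|_2\le\tfrac12\|e^{-\mu t}z\|_2 .$$
Thus $z=0$, which contradicts $z(0)=\epsilon w$. The claim follows.

Now $X_a^+\subset\bigcup_{m\in\mathbb N}\bar U_V^{-m}\mathcal C$, so $X_a^+$ is meagre. There are at most countably many critical points. Statement (d) therefore follows from (a), (c) and Baire's theorem. ∎

We conclude with the linear case $V(q)=\frac12Aq\cdot q$, where $A$ is any real symmetric matrix. Let $m$ be the number of negative eigenvalues of $A$. The flow is now a linear group $\bar U_A^t$. It preserves the symmetric bilinear form associated with $\mathcal E$, and this form has negative index $m$. As in [1], we first split off the runaway modes. Their description is standard (see [2, chap. II.1]).

For $\lambda>0$,
$$\Gamma'(\lambda)_{jk}=\frac{e^{-\lambda d_{jk}}}{4\pi}=2\lambda\,\big\langle e^{-\lambda r_j}G_j,\ e^{-\lambda r_k}G_k\big\rangle ,$$
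which is a positive definite matrix. So the eigenvalues of $\Gamma(\lambda)$ increase strictly from those of $A$ to $+\infty$. Hence $\sum_{\lambda>0}\dim\ker\Gamma(\lambda)=m$.

For $w\in\ker\Gamma(\lambda)$ put $u:=\sum_jw_je^{-\lambda r_j}G_j$. Then $\Delta u_{reg}=\lambda^2u$ and $u_{reg}(y_j)=(Aw)_j$, so that $e^{\pm\lambda t}u$ are solutions. An integration by parts gives, for every field $\phi=\phi_{reg}+q\cdot G$,
$$\langle\nabla u_{reg},\nabla\phi_{reg}\rangle+Aw\cdot q=-\lambda^2\langle u,\phi\rangle.\tag{22}$$
In particular, functions $u$ belonging to different values of $\lambda$ are orthogonal.

Let $Z$ be the span of all these functions; it has dimension $m$. Let $X_{run}$ be the invariant space of states with $\phi,\dot\phi\in Z$. By (22), $\mathcal E$ is nondegenerate on $X_{run}$ and has negative index $m$ there. Therefore
$$X=X_{run}\oplus X_{nr},$$
where $X_{nr}$ is the $\mathcal E$-orthogonal complement of $X_{run}$. The space $X_{nr}$ is invariant, and $\mathcal E\ge0$ on it.

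The null space of $\mathcal E$ on $X_{nr}$ is the space of stationary states $X_{st}:=\{0\}\oplus\ker A$. On $X_{nr}$ the form $2\mathcal E$ is represented by a finite rank perturbation of the identity. Hence there is $c>0$ such that
$$\mathcal E(\Phi)\ge c\operatorname{dist}(\Phi,X_{st})^2\ge c\|\psi\|^2,\qquad\Phi\in X_{nr}.\tag{23}$$
So $X_{nr}/X_{st}$ is a Hilbert space with norm $\sqrt{2\mathcal E}$. We give $\mathcal N_A:=\mathcal N\cap\ker A$ the norm $\|v\cdot G\|_2$. Its elements correspond to the zero energy eigenfunctions of the point interaction.

**Theorem 5.5.** *Let $A$ be any real symmetric matrix. For every $\Phi_0\in X_{nr}$ there are $\psi_\pm\in X_0$ and one vector $v\in\mathcal N_A$ such that, as $t\to\pm\infty$,*
$$\big\|\psi(t)-\bar U^t\psi_\pm-(0,v\cdot G)\big\|\to0,\qquad Aq(t)\to0 .$$
*The two maps $\Phi_0\mapsto(\psi_\pm,v)$ induce unitary operators from $X_{nr}/X_{st}$ onto $X_0\oplus\mathcal N_A$. They transform $\bar U_A^t$ into $\bar U^t\oplus1$.*

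*Proof.* By (23), thm. 4.1 applies in both time directions. By (15), the affine functions $s\mapsto A(q(t)+sv(t))$ tend to zero in $L^2(-1,1)$. So $Aq(t)\to0$ and $Av(t)\to0$. In particular $V(q(t))\to0$ and $\operatorname{dist}(v(t),\mathcal N_A)\to0$.

For $w\in\mathcal N_A$ the field $t\,w\cdot G$ is a solution. Pairing it with $\Phi$ through the energy form shows that $\langle\dot\phi(t),w\cdot G\rangle$ is constant. By (14) and the weak decay of $\bar U^t$, it follows that $v(t)\to v$ in both time directions. Here $v\cdot G$ is the orthogonal projection of $\dot\phi(0)$ onto $\mathcal N_A\cdot G$.

Now (16) becomes
$$2\mathcal E(\Phi_0)=\|\psi_\pm\|^2+\|v\cdot G\|_2^2 .$$
The two maps are therefore isometric and have closed range. The intertwining property is clear from their definition.

It remains to show that the range is dense; we take the sign $+$. For $w\in\mathcal N_A$, the state $((0,w\cdot G),0)$ lies in $X_{nr}$ by (22), and it is mapped to $(0,w)$.

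Next, let $\mathcal R\psi_+$ have compact support. Then $B^*\mathcal R\psi_+$ vanishes for large $t$, and by lemma 3.1 the pair $(\bar U^t\psi_+,0)$ is a solution for large $t$. Extend this solution to all times and split it along $X_{run}\oplus X_{nr}$. By (23), both components have bounded field energy as $t\to+\infty$. So the first component contains only decaying exponentials. The second is therefore mapped to $(\psi_+,0)$. Such $\psi_+$ are dense in $X_0$. ∎

For $n=1$ one has $\mathcal N_A=\{0\}$. With $J(\psi,q):=\psi$, thm. 5.5 then gives the existence, isometry and completeness of the Møller operators $\text{s-}\lim_{t\to\pm\infty}\bar U^{-t}J\bar U_\alpha^t$ on the non-runaway states, for every real $\alpha$. These are the wave operators of [1, thms. 5.1 and 5.2].
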